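\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand\Prim{\operatorname{Prim}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Z{\mathbb Z}

\begin{document}

\title[Failure of the Poincar\'e--Birkhoff--Witt Theorem]{On the Failure of the Poincar\'e--Birkhoff--Witt Theorem for Lie Algebras in Braided Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The primitive elements of a Hopf algebra in a braided category carry many multilinear operations. We call an object a complete Lie algebra if it has all these operations and satisfies all their identities. We construct finite-dimensional complete Lie algebras in characteristic zero that embed in no associative algebra. They exist for every bicharacter whose symmetrization has infinite order, for cyclic groups with a bicharacter of large order, and among the Yetter--Drinfeld modules over every finite group that is not an elementary abelian $2$-group. In general no set of conditions in boundedly many variables characterizes the algebras that do embed. Thus the embedding problem raised by Pareigis has a negative answer, even after all missing operations and identities have been added.
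\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero the infinitesimal part of a cocommutative Hopf algebra is the enveloping algebra of a Lie algebra. The Poincar\'e--Birkhoff--Witt theorem says, among other things, that every Lie algebra occurs in this way. So antisymmetry and the Jacobi identity tell us all there is to know about primitive elements.

For a quantum group the infinitesimal part is a Hopf algebra in a braided category \cite{R}. The basic example of such a category consists of the vector spaces graded by an abelian group $G$, braided by a bicharacter $\chi$. Put
$$\langle g,h\rangle:=\chi(g,h)\chi(h,g).$$
If this form is trivial, the primitive elements form a Lie color algebra, and the classical theory carries over \cite{S}.

For general $\chi$, Pareigis \cite{P1,P2} found $n$-ary brackets on the primitive elements. He proved symmetry and Jacobi identities for them and constructed enveloping algebras. At the end of this construction he asked whether his operations and identities generate all others. He also raised the question whether each of his Lie algebras maps injectively into its enveloping algebra.

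His brackets are not the only operations. Kharchenko \cite{K1,K2,K3} determined exactly when a multilinear operation exists, and Westerland \cite{W} assembled all operations into a braided operad. Pareigis' own axioms are also too weak for an embedding theorem, as the short Example \ref{small} shows. The substantial question is whether enough operations and identities can be added to obtain one.

We therefore add them all. A \emph{complete Lie algebra} has every operation that exists on the primitive elements of Hopf algebras, and it satisfies every identity that holds there. We call it \emph{special} if it embeds in an associative algebra. Any form of the Poincar\'e--Birkhoff--Witt theorem would imply that complete Lie algebras are special. We show that there are finite-dimensional complete Lie algebras that are not special in each of the following settings:
\begin{itemize}
\item $G$-graded spaces, if some $\langle g,g\rangle$ has infinite order or order larger than $519$;
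\item $G$-graded spaces, if $\langle g,g\rangle=\langle h,h\rangle=1$ and $\langle g,h\rangle\ne\pm1$ for some $g,h$;
\item Yetter--Drinfeld modules over any finite group with an element of order larger than $2$.
\end{itemize}
Among groups of odd order with a nondegenerate form, only finitely many are left over.

In the second setting the reason can be stated with five elements. There is an operation $p(a,b,c,d,e)$ such that
$$[a,b]=0\quad\text{and}\quad[c,d]=0\qquad\Longrightarrow\qquad p(a,b,c,d,e)=0$$
in every associative algebra, but this implication does not follow from the identities. One might try to add such implications as axioms. We show that for Yetter--Drinfeld modules over $\Z$ this would require arbitrarily many variables.

It was known that an enveloping algebra can have \emph{more} primitive elements than the Lie algebra one starts with. This is measured by Kharchenko's combinatorial rank \cite{K3}. It is the reason why the Milnor--Moore theorems of Ardizzoni \cite{A} and Westerland \cite{W} use data beyond the primitive elements. Here we find the opposite defect: elements of the Lie algebra are \emph{lost}, although all identities hold.

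The general strategy is Cohn's for Jordan algebras \cite{C}: find an element of the free algebra that lies in an associative ideal but not in the corresponding Lie ideal. The result on the number of variables is an analogue of Mal'cev's theorem on semigroups embeddable in groups \cite{M}. The new ingredient is the construction of the element. We start with an operation that cannot be deformed along with the braiding. We split either of two of its variables so that the obstruction disappears, and we compare the two results.

Our theorems do not cover all bicharacters. In particular we do not know whether complete Lie algebras are special for cyclic groups of small order, or when $\langle\ ,\ \rangle$ takes only the values $\pm1$.

\section{Bicharacters and Multilinear Operations}

Throughout, $k$ is a field of characteristic zero, $G$ is an abelian group, and $\chi:G\times G\to k^*$ is a bicharacter. The free algebra on homogeneous variables is a braided Hopf algebra in which the variables are primitive. Its tensor square is multiplied by the rule
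$$(1\otimes x)(y\otimes 1)=q_{xy}\,y\otimes x,\qquad q_{xy}=\chi(\deg x,\deg y).$$
We shall need to vary these scalars. So let $X$ be a finite set of letters, and let units $q_{xy}$ of a commutative ring be given for $x\ne y$ in $X$. Unless stated otherwise the ring is $k$.

\begin{defn}
For a nonempty subset $S\subseteq X$, let $T(S)$ be the span of the words in which each letter of $S$ occurs once and no other letter occurs. For such a word $w$ put
$$\delta(w):=\sum_{S=S_1\sqcup S_2}\Big(\prod q_{xy}\Big)\;w|_{S_1}\otimes w|_{S_2}.$$
The sum is over the decompositions into two nonempty sets. The product is over the pairs $x\in S_2$, $y\in S_1$ for which $x$ precedes $y$ in $w$. Thus $\delta(w)=\Delta(w)-w\otimes1-1\otimes w$.

The elements of $\Prim(S):=\ker(\delta|_{T(S)})$ are the \emph{operations} in the variables $S$. Put
$$\theta(S):=\prod_{x,y\in S,\ x\ne y}q_{xy}.$$
We call $S$ \emph{conforming} if $|S|\ge2$ and $\theta(S)=1$.
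\end{defn}

For example, if $\{x,y\}$ is conforming, its operations are the multiples of $[x,y]:=xy-q_{xy}yx$.

The antipode $\mathcal S$ maps $x_1\cdots x_n$ to $(-1)^n(\prod_{i<j}q_{x_ix_j})\,x_n\cdots x_1$. Hence $\mathcal S^2$ is multiplication by $\theta(S)$ on $T(S)$. This explains one direction of the following result.

\begin{thm}[Kharchenko \cite{K1,K2}]\label{kh}
Over a field of characteristic zero let $|S|=n\ge2$. Then $\Prim(S)\ne0$ if and only if $S$ is conforming, and in that case $\dim\Prim(S)\ge(n-2)!$.
\end{thm}

Kharchenko also showed that equality holds if all conforming subsets have a letter in common. We need a different criterion. For letters $a\neq b$, we say that $a$ is \emph{separated} from $b$ in $X$ if no conforming subset of $X$ contains $a$ but not $b$.

\begin{lma}\label{sep}
Over a field of characteristic zero let $0\ne f\in\Prim(X)$, with $|X|=n$, and let $a\in X$.
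\begin{enumerate}
\item Some word ending in $a$ occurs in $f$.
\item If $a$ is separated from $b$, some word ending in $ba$ occurs in $f$. Hence $\dim\Prim(X)\le(n-2)!$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $f(w)$ for the coefficient of a word $w$. The coefficient of $w_1\otimes w_2$ in $\delta(f)$ is a sum of the $f(w)$, with nonzero weights, over the shuffles $w$ of $w_1$ and $w_2$.

(1) Choose a word $uav$ occurring in $f$ with $v$ as short as possible. Suppose that $v$ is not empty. Every shuffle of $ua$ and $v$ other than $uav$ has fewer than $|v|$ letters after $a$. So the coefficient of $ua\otimes v$ in $\delta(f)$ is $f(uav)\ne0$, a contradiction.

(2) By (1), $f$ contains words $ubv$ with $a$ in $v$. Choose one with $v$ as short as possible. Let $S$ be the set of letters of $v$, and put
$$m:=\sum_w f(ubw)\,w\in T(S).$$
Then $m\ne0$. We claim that $m$ is primitive. Let $w_1,w_2$ be nonempty words that together use each letter of $S$ once.

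If $a$ is in $w_1$, consider the coefficient of $ubw_1\otimes w_2$ in $\delta(f)$. In every shuffle $a$ follows $b$. By minimality, a shuffle in which a letter of $w_2$ precedes $b$ does not occur in $f$. The remaining shuffles give exactly the coefficient of $w_1\otimes w_2$ in $\delta(m)$, which therefore vanishes.

If $a$ is in $w_2$, use $w_1\otimes ubw_2$ instead. The same argument gives the coefficient of $w_1\otimes w_2$ in $\delta(m)$, multiplied by the nonzero product of the $q_{xy}$ with $x$ in $ub$ and $y$ in $w_1$.

So $m$ is primitive. Since $S$ contains $a$ but not $b$, it is not conforming. Theorem \ref{kh} gives $S=\{a\}$. Finally, there are $(n-2)!$ words ending in $ba$.
\end{proof}

Next we fix notation for substitution. For $A\subseteq X$, let $X/A$ be obtained by replacing $A$ with a single letter $y$, where
$$q_{yx}=\prod_{a\in A}q_{ax},\qquad q_{xy}=\prod_{a\in A}q_{xa}.$$
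Then $\theta(X)=\theta(X/A)\theta(A)$. For $f\in T(X/A)$ and $\ell\in T(A)$, let $f\circ\ell$ be the result of substituting $\ell$ for $y$. This identifies $T(X/A)\otimes T(A)$ with the span of the words in which $A$ is a \emph{block}, that is, in which the letters of $A$ are consecutive.

We use the same notation for substitution into tensors, which is injective in the same sense. Substituting primitive elements for variables is a homomorphism of Hopf algebras. Therefore
\begin{equation}\label{subst}
\delta(f\circ\ell)=\delta(f)\circ\ell\qquad\text{for }\ell\in\Prim(A).
\end{equation}

\begin{defn}
Let $X$ be conforming. A \emph{deformation} of $X$ is a family of units of $k[[t]]$ that have constant terms $q_{xy}$ and still satisfy $\theta(X)=1$. It \emph{jumps} if $\Prim(X)$ has smaller dimension over $k((t))$, for the deformed scalars, than over $k$.
\end{defn}

\begin{lma}\label{smith}
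Consider $\delta$ on $T(X)$ over $k[[t]]$ for a deformation of $X$.
\begin{enumerate}
\item If the deformation jumps, there is an equation $\delta(w)=t^\nu\kappa$ with $\nu\ge1$ such that the reduction of $\kappa$ modulo $t$ is not in the image of $\delta$ over $k$.
\item If one letter is separated from another in $X$ over $k$, the image of $\delta$ over $k[[t]]$ is a direct summand.
\end{enumerate}
\end{lma}

\begin{proof}
Choose bases in which $\delta$ is diagonal, with entries zero or powers of $t$. A jump means that a positive power occurs. The corresponding basis vectors $w$ and $\kappa$ prove (1). In (2) the kernel has dimension at most $(n-2)!$ over $k$ by Lemma \ref{sep}, and at least $(n-2)!$ over $k((t))$ by Theorem \ref{kh}. So no positive power occurs.
\end{proof}

We need two sets of letters with a jumping deformation.

\begin{lma}\label{three}
If all three pairs in $Y=\{y,z,e\}$ are conforming, then $Y$ has a jumping deformation.
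\end{lma}

\begin{proof}
The operations $[[y,z],e]$ and $[y,[z,e]]$ are linearly independent. Multiply $q_{ye}$ by $1+t$ and $q_{yz}$ by $(1+t)^{-1}$. Over $k((t))$ the letter $y$ is separated from $z$, so the dimension is at most $1$ by Lemma \ref{sep}.
\end{proof}

\begin{lma}\label{nine}
Let $g\in G$. A set $Y$ of six letters of degree $g$ and three letters of degree $-g$ is conforming and has a jumping deformation.
\end{lma}

\begin{proof}
We use deformations that treat the first six letters alike and the last three alike. Then $\delta$ commutes with the permutation group $S_6\times S_3$, and its restriction to the invariants is a direct summand. It suffices to find a jump there. By polarization the invariants are the elements of degree $(6,3)$ in the free algebra on two variables $x,x'$.

Write $p_{00},p_{01},p_{10},p_{11}$ for the braiding scalars of $x$ and $x'$. Then
$$\theta(Y)=Q^6,\qquad Q:=p_{00}^5(p_{01}p_{10})^3p_{11}.$$
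Before deformation we have $p_{00}=p_{11}=\chi(g,g)$ and $p_{01}=p_{10}=\chi(g,g)^{-1}$, so that $Q=1$.

First we find two primitive elements over $k$. Put $\ad(u)(v)=uv-\chi(\deg u,\deg v)vu$. If $u,v$ are homogeneous and primitive and
$$\chi(\deg u,\deg u)^{r-1}\langle\deg u,\deg v\rangle=1,$$
then $\ad(u)^r(v)$ is primitive \cite[Lemma A.1]{AS}. Hence
$$s=\ad(x)^3(x'),\qquad s'=\ad(x')^3(x),\qquad \ad(x)^5(s'),\qquad\ad(s)^2(x')$$
are primitive. The last two have degree $(6,3)$. In the lexicographic order with $x'>x$ their largest words are $x'^3x^6$ and $x'^2x^3x'x^3$. So they are linearly independent.

Now multiply $p_{00},p_{01},p_{11}$ by $(1+t)^\alpha$, $(1+t)^\beta$, $(1+t)^\gamma$, where $5\alpha+3\beta+\gamma=0$. Then $Q$ remains $1$. The value of $\theta$ in degree $(i,j)$ is multiplied by $1+t$ raised to the power
$$\alpha\, i(i-1)+\beta\, ij+\gamma\, j(j-1).$$
For $i+j\ge2$ the vector $(i(i-1),ij,j(j-1))$ is proportional to $(5,3,1)$ only if $(i,j)=(6,3)$. So the integers $\alpha,\beta,\gamma$ can be chosen such that $\theta\ne1$ over $k((t))$ in all degrees below $(6,3)$ with $i+j\geq 2$.

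Consider the component of $\delta$ whose first tensor factor is a single letter. It is a square matrix. Heckenberger and Zheng \cite[Sections 2 and 3]{HZ} computed its determinant, working with the transpose. In degree $(6,3)$ it equals
$$(1-Q)(1+Q+Q^2)^2(1-Q+Q^2)$$
times factors belonging to smaller degrees. Each of these factors is nonzero if $\theta\ne1$ in its degree.

Over $k((t))$, multiply $p_{11}$ by $1+\varepsilon$ for a new variable $\varepsilon$. The determinant then has a simple zero at $\varepsilon=0$. Hence the kernel at $\varepsilon=0$ has dimension at most $1$, and the deformation jumps.
\end{proof}

\section{Primitive Elements in an Ideal}

For a conforming subset $A\subseteq X$ put
$$J_A:=T(X/A)\circ\Prim(A),\qquad D_A:=\Prim(X/A)\circ\Prim(A).$$
Thus $J_A$ consists of the consequences of the relations $\Prim(A)=0$ that are obtained by associative multiplication. The subspace $D_A$ consists of those obtained by operations. The following theorem is the technical heart of the paper.

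\begin{thm}\label{main}
Let $A$ and $C$ be disjoint conforming subsets of $X$. Let $Y$ be obtained by replacing each of them with a single letter. Assume that
\begin{enumerate}
\item $Y$ is conforming and has a jumping deformation;
\item in $X/C$ some letter is separated from another, and the same holds in $X/A$.
\end{enumerate}
Then there is an operation $p\in\Prim(X)$ with
$$p\in J_A+J_C\qquad\text{and}\qquad p\notin D_A+D_C.$$
\end{thm}

\begin{proof}
Choose bases $\ell_1,\ell_2,\ldots$ of $\Prim(A)$ and $\ell'_1,\ell'_2,\ldots$ of $\Prim(C)$. They are nonempty by Theorem \ref{kh}.

We lift the jumping deformation of $Y$ to $X$. Choose a letter in $A$ and a letter in $C$. Together with the letters outside $A\cup C$ they correspond bijectively to the letters of $Y$. Multiply their scalars by the factors that deform $Y$, and leave all other scalars unchanged.

The scalars within $A$ and within $C$ do not change, so $\ell_1$ and $\ell_1'$ remain primitive. We also obtain deformations of $X/C$ and $X/A$, and both induce the given deformation of $Y$.

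Take $\delta(w)=t^\nu\kappa$ on $Y$ as in Lemma \ref{smith}(1). By \eqref{subst} we have on $X/C$
$$\delta(w\circ\ell_1)=t^\nu\,\kappa\circ\ell_1.$$
By Lemma \ref{smith}(2), $\kappa\circ\ell_1$ itself lies in the image of $\delta$. The same argument applies to $\kappa\circ\ell_1'$ on $X/A$.

We now reduce modulo $t$ and keep the name $\kappa$. Over $k$ we have found $u\in T(X/C)$ and $u'\in T(X/A)$ with
$$\delta(u)=\kappa\circ\ell_1,\qquad\delta(u')=\kappa\circ\ell'_1,\qquad\kappa\notin\delta(T(Y)).$$
Define
$$p:=u\circ\ell'_1-u'\circ\ell_1.$$
The two substitutions commute, so \eqref{subst} gives $\delta(p)=0$. By construction $p\in J_A+J_C$.

Suppose that $p=\sum_j f_j\circ\ell'_j+d$ with $f_j\in\Prim(X/C)$ and $d\in D_A$. Then
$$(u-f_1)\circ\ell'_1-\sum_{j>1}f_j\circ\ell'_j=u'\circ\ell_1+d$$
lies in $J_C\cap J_A$.

An element of this intersection involves only words in which both $A$ and $C$ are blocks. These words span $T(Y)\otimes T(A)\otimes T(C)$. The space $J_A$ meets this span in $T(Y)\otimes\Prim(A)\otimes T(C)$, and similarly for $J_C$. So
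$$J_A\cap J_C=T(Y)\otimes\Prim(A)\otimes\Prim(C).$$
Comparing the coefficients of $\ell_1'$ we obtain $u-f_1=\sum_iv_i\circ\ell_i$ with $v_i\in T(Y)$. Applying $\delta$ gives
$$\kappa\circ\ell_1=\sum_i\delta(v_i)\circ\ell_i.$$
Hence $\kappa=\delta(v_1)$, a contradiction.
\end{proof}

For the last theorem of the paper we need more. In one family of cases $p$ is not a sum of composites of smaller operations at all.

\begin{thm}\label{indec}
Let $X=A\sqcup C\sqcup\{e\}$ with $|A|,|C|\ge2$. Suppose that the conforming subsets of $X$ are exactly
$$A,\quad C,\quad A\cup\{e\},\quad C\cup\{e\},\quad A\cup C,\quad X.$$
Then Theorem \ref{main} applies, and $p$ does not lie in $D:=\sum_SD_S$, where $S$ runs through the proper conforming subsets.
\end{thm}

\begin{proof}
Let $y$ and $z$ be the letters that replace $A$ and $C$. All pairs in $Y=\{y,z,e\}$ are conforming, so Lemma \ref{three} applies. Any two letters of $A$ are separated in $X/C$, and any two letters of $C$ are separated in $X/A$. So the hypotheses of Theorem \ref{main} hold. Put $I=D_A+D_C$.

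We begin with an observation. Let $B$ be $A$ or $C$, and let $s$ be a letter that forms a conforming pair with the letter replacing $B$. Suppose that $f\in\Prim(B\cup\{s\})$ involves only words that begin or end with $s$. Then
\begin{equation}\label{ends}
f=[\ell,s]\quad\text{for some }\ell\in\Prim(B).
\end{equation}
Indeed, let $\ell s$ be the part of $f$ ending in $s$. For nonempty words $w_1,w_2$, the coefficient of $w_1\otimes w_2s$ in $\delta(f)$ is the coefficient of $w_1\otimes w_2$ in $\delta(\ell)$, because the other shuffles have $s$ in the interior. So $\ell$ is primitive. Then $f-[\ell,s]$ vanishes by Lemma \ref{sep}(1).

Suppose now that $p\equiv d_1+d_2+d_3$ modulo $I$, where
$$d_1\in D_{A\cup\{e\}},\qquad d_2\in D_{C\cup\{e\}},\qquad d_3\in D_{A\cup C}.$$
We show that each $d_i$ lies in $I$. This will contradict Theorem \ref{main}.

Call a word \emph{mixed} if neither $A$ nor $C$ is a block. No mixed word occurs in $p$ or in an element of $I$. A mixed word in $d_1$ has $e$ in the interior and begins with a letter of $C$. A mixed word in $d_2$ has $e$ in the interior and begins with a letter of $A$. Every word in $d_3$ has $e$ at one end. So these words cannot cancel each other, and no $d_i$ contains a mixed word.

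Regard $d_1$ as an element of $\Prim(C\cup\{s\})\otimes\Prim(A\cup\{e\})$, where $s$ replaces $A\cup\{e\}$. Its mixed part is its image under the tensor product of two projections. These keep the words with $s$, respectively $e$, in the interior. So $d_1$ is a sum of tensors with one factor in the kernel of the corresponding projection. By \eqref{ends} that factor is $[\ell',s]$ or $[\ell,e]$, with $\ell'\in\Prim(C)$ or $\ell\in\Prim(A)$. Hence $d_1\in I$. In the same way $d_2\in I$.

It follows that $d_3=[w,e]$ lies in $J_A+J_C$, where $w\in\Prim(A\cup C)$. Looking at the words that end in $e$ we can write
$$w=\sum_if_i\circ\ell_i+\sum_jf'_j\circ\ell'_j,\qquad f_i\in T(C\cup\{y\}),\quad f'_j\in T(A\cup\{z\}).$$
We have $\sum\delta(f_i)\circ\ell_i=-\sum\delta(f_j')\circ\ell'_j$. On the right the letters of $C$ occur only inside the elements $\ell'_j$. Hence
$$\delta(f_i)=y\otimes\alpha_i+\beta_i\otimes y\qquad\text{with }\alpha_i,\beta_i\in\Prim(C).$$

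Put $f=f_i-y\alpha_i$. Then $\delta(f)=\beta\otimes y$ for some $\beta\in\Prim(C)$. The antipode axiom gives $\mathcal S(f)=-f+\beta y$, and so
$$\mathcal S^2(f)=f-\beta y+q_{zy}\,y\beta.$$
But $C\cup\{y\}$ is conforming, so $\mathcal S^2(f)=f$ and $\beta=0$. Thus $f_i$ is the sum of an operation and an element of $y\Prim(C)$.

By symmetry $f_j'$ is the sum of an operation and an element of $z\Prim(A)$. Since $[z,\ell]$ is an operation for $\ell\in\Prim(A)$, we may use $\Prim(A)z$ here instead. Consequently
$$w=\sum_ih_i\circ\ell_i+\sum_jh_j'\circ\ell'_j+v,$$
with operations $h_i,h'_j$ and $v\in\Prim(A)\Prim(C)$. Then $v$ is primitive. The component of $\delta(v)$ in $T(A)\otimes T(C)$ is $v$ itself, so $v=0$. Therefore $d_3=[w,e]\in I$.
\end{proof}

\section{Lie Algebras and Their Enveloping Algebras}

An operation in homogeneous variables can be evaluated on homogeneous elements of the same degrees in any graded associative algebra. In a braided Hopf algebra it maps primitive elements to primitive elements.

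Conversely, a natural way of forming a primitive element from primitive elements is determined by its value on the generators of a free algebra. After polarization it is therefore given by operations in our sense. An \emph{identity} is a linear relation between composites of operations that holds in the free algebra. Equivalently, it holds for the primitive elements of all Hopf algebras in the category, or again in all associative algebras.

\begin{defn}
A \emph{complete Lie algebra} is a $G$-graded space $L$ with a multilinear map
$$L_{g_1}\times\cdots\times L_{g_n}\longrightarrow L_{g_1+\cdots+g_n}$$
for each operation in variables of degrees $g_1,\ldots,g_n$, such that all identities hold. It is \emph{special} if it admits an injective graded linear map to an associative algebra that preserves all operations.
\end{defn}

The enveloping algebra $U(L)$ is the quotient of the tensor algebra in which each operation is identified with its value in $L$. Thus $L$ is special if and only if $L\to U(L)$ is injective. A complete Lie algebra is in particular a Lie algebra in the sense of \cite{P1}.

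For a finite set $X$ of homogeneous variables put
$$F(X):=\bigoplus_{\emptyset\ne S\subseteq X}\Prim(S).$$
This is a finite-dimensional complete Lie algebra. Indeed it is closed under all operations in the quotient of the free algebra by the words with a repeated letter. Its quotients by ideals are complete Lie algebras too, since identities pass to quotients.

\begin{lma}\label{quot}
Let $A,C,p$ be as in Theorem \ref{main}. Let $I$ be an ideal of $F(X)$ that contains $\Prim(A)$ and $\Prim(C)$ but not $p$. Then $F(X)/I$ is not special. The ideal generated by $\Prim(A)$ and $\Prim(C)$ has this property.
\end{lma}

\begin{proof}
Consider any homomorphism from $F(X)/I$ to an associative algebra. The images of the letters satisfy the relations $\Prim(A)=0$ and $\Prim(C)=0$. So they satisfy all relations in $J_A+J_C$. Hence the nonzero class of $p$ is mapped to zero.

Composites of operations are operations. Therefore the sum of the spaces $\Prim(S/A)\circ\Prim(A)$ over all $S\supseteq A$ is an ideal, and likewise for $C$. The sum of these two ideals meets $\Prim(X)$ in $D_A+D_C$, which does not contain $p$.
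\end{proof}

\begin{thm}\label{pbw}
There is a finite-dimensional complete Lie algebra that is not special in each of the following cases.
\begin{enumerate}
\item There are $g,h\in G$ with $\langle g,g\rangle=\langle h,h\rangle=1$ and $\langle g,h\rangle\ne\pm1$.
\item There is $g\in G$ such that $\langle g,g\rangle$ has infinite order or order larger than $519$.
\end{enumerate}
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{main} and apply Lemma \ref{quot}. In both cases $A$ and $C$ will have the same degrees, so it suffices to check separation in $X/C$.

(1) Put $q=\langle g,h\rangle$. Take five letters with
$$\deg a=\deg c=g+h,\qquad\deg b=\deg d=g-h,\qquad\deg e=-g.$$
The sets $A=\{a,b\}$ and $C=\{c,d\}$ are conforming. They are replaced by letters $y,z$ of degree $2g$. All pairs in $\{y,z,e\}$ are conforming, so Lemma \ref{three} applies. In $X/C$ we have
$$\theta(\{a,z\})=q^2,\qquad\theta(\{a,e\})=q^{-1},\qquad\theta(\{a,z,e\})=q.$$
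So $a$ is separated from $b$.

(2) Put $\omega=\langle g,g\rangle$. For a set $S$ of letters of degrees $n_1g,n_2g,\ldots$ we have $\theta(S)=\omega^N$, where $N=\sum_{r<s}n_rn_s$.

Let each of $A$ and $C$ consist of three letters of degrees $-2g$, $3g$, $6g$. These sets are conforming, since $-6-12+18=0$, and their total degree is $7g$. Add four letters of degree $7g$ and three of degree $-7g$. Then Lemma \ref{nine}, applied to $7g$, gives a jumping deformation of $Y$.

Call the letters of $A$, in the above order, $a,a',b$. Consider a subset of $X/C$ with at least two elements that contains $a$ but not $b$. It has $i\le5$ letters of degree $7g$ and $j\le3$ letters of degree $-7g$. Put $E=\frac12((i-j)^2-i-j)$, so that $-3\le E\le10$. Its exponent is
$$N=-14(i-j)+49E\qquad\text{or}\qquad N=-6+7(i-j)+49E,$$
according as $a'$ is absent or present.

The second number is not divisible by $7$. If the first vanishes, then $7$ divides $i-j$. This forces $i=j$, and then $N=-49i\ne0$ because the subset has a second letter. In all cases $0<|N|\le519$. So $a$ is separated from $b$.
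\end{proof}

In case (1) the obstruction involves only two commutators and one operation in five variables. So the counterexample remains one for every smaller system of operations that contains those in at most five variables, whatever valid identities are imposed.

\begin{cor}
If all complete Lie algebras for $(G,\chi)$ are special, then the form $\langle\ ,\ \rangle$ has finite order. Only finitely many groups of odd order admit such a $\chi$ with nondegenerate form.
\end{cor}

\begin{proof}
By Theorem \ref{pbw}(2) the orders of the $\langle g,g\rangle$ are bounded. The first claim follows from
$$\langle g,h\rangle^2=\langle g+h,g+h\rangle\langle g,g\rangle^{-1}\langle h,h\rangle^{-1}.$$

A group of odd order with a nondegenerate symmetric form is an orthogonal sum of cyclic groups of prime power order \cite{Wa}. By Theorem \ref{pbw}(2) these orders are at most $519$. A nondegenerate ternary form over $\Z/r^j\Z$, for an odd prime $r$, is isotropic modulo $r$. By Hensel's lemma it contains a hyperbolic plane. So by Theorem \ref{pbw}(1) no order occurs three times.
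\end{proof}

We turn to Yetter--Drinfeld modules over a finite group $\Gamma$, as in \cite{P2} and \cite{W}. Their braiding is $v\otimes w\mapsto(\deg v)w\otimes v$. Let $\mathbb L(V)$ be the module of primitive elements of the tensor algebra of $V$. This is Westerland's free braided primitive algebra.

Substitution makes $\mathbb L$ a monad. A complete Lie algebra is now an algebra over this monad. For graded vector spaces this agrees with the earlier definition, by polarization.

\begin{thm}
Let $k$ be algebraically closed, and let $\Gamma$ be a finite group that is not an elementary abelian $2$-group. Then some finite-dimensional complete Lie algebra of Yetter--Drinfeld modules over $\Gamma$ is not special.
\end{thm}

\begin{proof}
Choose a cyclic subgroup $Z\subseteq\Gamma$ of order at least $3$. The group $Z\times\widehat Z$ has the bicharacter $\chi((g,\gamma),(g',\gamma'))=\gamma'(g)$, which satisfies the hypothesis of Theorem \ref{pbw}(1). Let $X$, $A$, $C$ and $p$ be as in its proof.

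For a letter $x$ of degree $(g_x,\gamma_x)$ let
$$V_x=k\Gamma\otimes_{kZ}k_{\gamma_x},\qquad\deg(\sigma\otimes1)=\sigma g_x\sigma^{-1}.$$
We identify $x$ with $1\otimes1$. Then the letters have their original braiding inside $V=\bigoplus_xV_x$.

For $S\subseteq X$ let $F_S$ be the part of $\mathbb L(V)$ that is linear in the $V_x$ with $x\in S$ and involves no others. As before, $F=\bigoplus F_S$ is a finite-dimensional complete Lie algebra.

Let $I\subseteq F$ be the sum of the images of two substitution maps. The first is defined on the part of $\mathbb L(V\oplus F_A)$ of positive degree in $F_A$, and the second is the analogous map for $F_C$. The category is semisimple, so all surjections split. Hence arguments in $I$ can be lifted along these maps, which shows that $I$ is an ideal. Thus $F/I$ is a complete Lie algebra. As in Lemma \ref{quot}, the class of $p$ vanishes in every associative algebra. It remains to show that $p\notin I$.

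Suppose that a Yetter--Drinfeld module is a sum $W=W^0\oplus W'$ of $Z$-stable graded subspaces, with all degrees of $W^0$ in $Z$. The braiding preserves the span of the words in $W^0$. It also preserves the span of the words having a letter in $W'$. So the projection $\pi$ that kills $W'$ commutes with the comultiplication of the tensor algebra.

This applies to $V$, with $V^0$ spanned by the letters and $V'$ spanned by the other cosets. It follows that $F_A=\Prim(A)\oplus(F_A\cap\ker\pi)$. The argument now applies to $V\oplus F_A$ as well, and substitution intertwines the two projections. The same holds for $C$. Hence
$$\pi(I\cap F_X)\subseteq D_A+D_C.$$
Since $\pi(p)=p$, Theorem \ref{main} gives $p\notin I$.
\end{proof}

Finally we show that the defect cannot be repaired by finitely many implications. The following category consists of Yetter--Drinfeld modules over $\Z$.

\begin{thm}
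Let $G=\Z\times\Z$ and $\chi((m,\mu),(m',\mu'))=q^{m\mu'}$, where $q\in k^*$ is not a root of unity. For every $r\ge2$ there is a finite-dimensional complete Lie algebra that is not special, although every subalgebra generated by $2r$ homogeneous elements is special. Hence the special algebras cannot be defined among the complete ones by universal sentences in boundedly many variables.
\end{thm}

\begin{proof}
Let $X=A\sqcup C\sqcup\{e\}$ with $|A|=|C|=r$. We choose degrees $(m_x,\mu_x)$. On $A$ let the $\mu_x$ be
$$1,\ 2,\ \ldots,\ 2^{r-2},\ 1-2^{r-1}.$$
On $C$ take $2^r$ times these numbers, and put $\mu_e=0$. The $\mu_x$ are distinct. The sum $\mu(S)=\sum_{x\in S}\mu_x$ vanishes exactly when $S$ is a union of some of the sets $A$, $C$, $\{e\}$.

We have $\theta(S)=q^{N(S)}$, where
$$N(S)=\sum_{x\in S}m_x(\mu(S)-\mu_x).$$
Impose the two linear conditions $N(A)=N(C)=0$ on the $m_x$. Then $N(S)=0$ whenever $\mu(S)=0$.

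Let $|S|\ge2$ and $\mu(S)\ne0$. We claim that the linear form $N(S)$ is not a combination of $N(A)$ and $N(C)$. Suppose that it is. The coefficient of $m_e$ shows that $e\notin S$. Its coefficients on $A$ are proportional to the $\mu_x$, so their sum is zero. If $A\subseteq S$, this sum would be $r\mu(S)$. So some letter of $A$ is missing from $S$, and the factor of proportionality is zero. The same holds for $C$. Then $\mu_x=\mu(S)$ for all $x\in S$, which is impossible because the $\mu_x$ are distinct.

We can therefore choose integers $m_x$ that satisfy the two conditions and avoid these finitely many hyperplanes. Then $X$ satisfies the hypothesis of Theorem \ref{indec}. The subspace
$$I=D\oplus\bigoplus_{2\le|S|\le2r}\Prim(S)$$
is an ideal of $F(X)$ that does not contain $p$. By Lemma \ref{quot}, $L=F(X)/I$ is not special.

The space $L$ is spanned by the letters and by $\Prim(X)/D$. An operation with at least two arguments from these spanning sets vanishes unless its arguments are exactly the $2r+1$ letters. The letters have distinct degrees, so a homogeneous element involves at most one of them. Hence all such operations vanish on the span $L'$ of any $2r$ homogeneous elements. So $L'$ is a subalgebra, and it embeds in the associative algebra $k\oplus L'$ with $L'L'=0$.
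\end{proof}

We close with the example announced in the introduction. For Pareigis' original axioms, which involve only some of the operations, there is a much simpler obstruction.

\begin{eg}\label{small}
Let $G=\Z/3\Z\times\Z/3\Z$ with generators $g_1,g_2$. Let $\chi(g_i,g_j)=\zeta^{\delta_{ij}}$, where $\zeta$ is a primitive third root of unity. Let $L$ have a basis $x,x',y,u,z$ of degrees $g_1$, $g_2$, $g_1+g_2$, $g_2$, $0$.

For the families $(g_i,g_i,g_1+g_2)$ and $(g_2,g_2,g_2)$ the factors $\rho$ of \cite{P1} are all $1$. So the corresponding ternary brackets are symmetric. Define
$$[x,x,y]=u,\qquad[x',x',u]=z,$$
and extend by symmetry. Let all other brackets of two or more basis elements be zero. Every term in either of Pareigis' Jacobi identities contains a binary bracket. So $L$ is a Lie algebra in his sense.

In its enveloping algebra we have $xx'=x'x$. Hence the operators
$$\Phi(v)=x^2v+xvx+vx^2,\qquad\Phi'(v)=x'^2v+x'vx'+vx'^2$$
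commute. Moreover $u=2\Phi(y)$, $z=2\Phi'(u)$, and $2\Phi'(y)=[x',x',y]=0$. Therefore
$$z=4\Phi'\Phi(y)=4\Phi\Phi'(y)=0,$$
and $L$ does not embed.
\end{eg}

\end{document}
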